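\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Minimal norm pairs from Hilbert 90]{The invariants of the exceptional summand of $K^\times/K^{\times p^m}$ from Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a cyclic extension of degree $p^n$ whose base field contains a primitive $p$th root of unity. The exceptional summand of the Galois module $K^\times/K^{\times p^m}$ is described by a minimal norm pair $(\mathbf{a},d)$. Min\'a\v{c}, Schultz and Swallow showed that $d$ is the cyclotomic character, and that $\mathbf{a}$ records which roots of unity are norms along the tower $K/F$. Their argument passes through the decomposition of the module into indecomposables. We give a short proof of both results that uses only basic Galois theory and Hilbert's Theorem 90.
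\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Motivation}

One of the oldest Galois embedding problems asks when a cyclic extension lies inside a larger cyclic extension. Let $p$ be prime, let $K/F$ be cyclic of degree $p^n$ with $n\ge1$, and write $\xi_{p^k}$ for a primitive $p^k$th root of unity. If $\xi_{p^k}\in F$, then $K$ lies in a cyclic extension of $F$ of degree $p^{n+k}$ exactly when $\xi_{p^k}$ is a norm from $K$. The case $k=1$ is due to Albert \cite{Al}; see \cite{AFSS} for general $k$.

The same norm conditions govern the Galois module structure of power classes. After work of Faddeev and Borevi\v{c} on local fields \cite{Bo,Fa}, the module $K^\times/K^{\times p}$ was decomposed over arbitrary fields in \cite{MS,MSS}. Min\'a\v{c}, Schultz and Swallow later treated $K^\times/K^{\times p^m}$ in \cite{MSS2a,MSS2b}. All but at most one of its indecomposable summands are free over $\Z/p^m\Z[\bar G]$ for a quotient $\bar G$ of $\Gal(K/F)$. Apart from one case with $p^n=2$, the remaining ``exceptional'' summand is given by a vector $\mathbf{a}$ and an integer $d$. In \cite{MSS2c} the same authors identified $\mathbf{a}$ and $d$ arithmetically.

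Their proof first bounds the entries of $\mathbf{a}$ by group ring computations and by the structural results of \cite{MSS2b}. It then restricts the exceptional summand to subgroups, and uses the Krull--Schmidt--Azumaya theorem to compare the decompositions attached to $K/F$ and to its subextensions. We know of no other proof. Yet $\mathbf{a}$ and $d$ are defined by two equations in $K^\times$, and our purpose is to compute them directly from those equations.

\subsection{The main results of this paper}

Write $\Gal(K/F)=\langle\sigma\rangle$, let $K_i$ be the intermediate field of degree $p^i$ over $F$, and put $K_{-\infty}^\times=\{1\}$. Assume $\xi_p\in F$. Let $m\ge1$, let $\mathbf{a}=(a_0,\dots,a_{m-1})\in\{-\infty,0,\dots,n\}^m$ with $a_0<n$, and let $d\in1+p\Z$. Following \cite{MSS2b}, we call $(\mathbf{a},d)$ a \emph{norm pair of length $m$} if the equations
\begin{equation}\label{eq:pair}
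\begin{split}
\alpha^\sigma&=\alpha^d\delta_0\delta_1^p\cdots\delta_m^{p^m},\\
\xi_p&=N_{K/F}(\alpha)^{\frac{d-1}{p}}\,N_{K_{n-1}/F}(\delta_0)\prod_{i=1}^mN_{K/F}(\delta_i)^{p^{i-1}}
\end{split}
\end{equation}
have a solution with $\alpha,\delta_m\in K^\times$ and $\delta_i\in K_{a_i}^\times$ for $i<m$. The pair is \emph{minimal} if $\mathbf{a}$ is lexicographically least among norm pairs of length $m$ and, subject to this, $\min\{v_p(d-1),m\}$ is greatest. Here $v_p$ is the $p$-adic valuation.

Let $\mu_{p^k}$ be the group of $p^k$th roots of unity, and set
\[
\omega=\sup\{k:\mu_{p^k}\subseteq F\},\qquad \nu=\sup\{k:\mu_{p^k}\subseteq K\}.
\]
We call $K/F$ \emph{cyclotomic} if $\nu<\infty$ and $K=F(\xi_{p^\nu})$. As usual, $-\infty+j=-\infty$ for $j\in\Z$. We prove the following two results, which are Theorems 1 and 2 of \cite{MSS2c}.

\begin{theorem}\label{th:d}
Assume that $\xi_p\in F$ and that $-1\in N_{K/F}(K^\times)$ if $p^n=2$. Exclude the case $p=2$, $\omega=1<\nu$. Then every minimal norm pair $(\mathbf{a},d)$ of length $m$ has these properties.
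\begin{enumerate}
\item If $\omega<\nu$ and $\tilde d\equiv d\pmod{p^\nu}$, then $(\mathbf{a},\tilde d)$ is also a minimal norm pair.
\item If $\omega=\nu$, then $d\equiv1\pmod{p^m}$.
\item Modulo $p^{\min\{m,\nu\}}$, the integer $d$ is the cyclotomic character: $\xi^\sigma=\xi^d$ for all $\xi\in\mu_{p^{\min\{m,\nu\}}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:a}
In the setting of Theorem \ref{th:d}, define for $0\le i<\nu$
\[
b_i=\begin{cases}
-\infty,&\xi_{p^{i+1}}\in N_{K/F(\xi_{p^{i+1}})}(K^\times),\\
\min\{s:\xi_{p^{i+1}}\in N_{K/K_{s+1}}(K^\times)\},&\text{otherwise.}
\end{cases}
\]
If $\nu<\infty$, put $b_\nu=-\infty$ when $K/F$ is cyclotomic and $b_\nu=n$ when it is not. Then $a_0=b_0$, and for $0<i<m$ we have
\[
a_i=\begin{cases}
b_i,&i\le\nu\text{ and }b_i>b_{i-1}+1,\\
-\infty,&i>\nu\text{ or }b_i=b_{i-1}+1.
\end{cases}
\]
In particular, every $a_i$ is $-\infty$ if $\nu=\infty$ or if $K/F$ is cyclotomic.
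\end{theorem}

\begin{remark*}
The statement in \cite{MSS2c} sets $b_\nu=n$ in all cases. For a cyclotomic extension and $m>\nu$ this would give $a_\nu=n$, against the last assertion of that same statement. The proof in \cite[\S5]{MSS2c} takes $b_\nu=-\infty$ for cyclotomic extensions, and we have written this into the theorem.
\end{remark*}

Our method is to extend $\sigma$ to a separable closure, extract a $p^k$th root of the first equation in \eqref{eq:pair}, and apply $\sigma^{p^n}-1$. The second equation says only that this operator sends $\sqrt[p^k]{\alpha}$ to a \emph{primitive} $p^k$th root of unity. From this we read off both the action of $\sigma$ on that root of unity and an expression for it as a norm. Running the computation in reverse, with Hilbert 90, builds a norm pair one entry at a time.

Several ingredients have earlier sources. Applying $\sigma^{p^n}-1$ to a radical is the classical argument for Albert's theorem. The map $\lambda$ below extends to all of $K^\times$ the \emph{index} of Waterhouse \cite{W}, as formulated in \cite[\S2.4]{MS2}. The operators $P$ and $Q_d$ come from \cite{MSS2a}. Lemma \ref{le:descent} is a Hilbert 90 form of standard facts about cyclic algebras (compare \cite[\S15.1]{Pi}); for $g=\xi_p$ it amounts to part of \cite[Th.~3]{MSS}, which is how $a_0$ is computed in \cite{MSS2b}. Lemma \ref{le:absorb} plays the role of \cite[Prop.~5.2 and Lem.~5.4]{MSS2b}. None of these results is assumed here.

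\subsection{Outline of paper}

Section \ref{se:notation} fixes notation and restates the definition of a norm pair. Section \ref{se:necessary} shows what a norm pair implies about roots of unity, and section \ref{se:construct} constructs norm pairs. Section \ref{se:proofs} compares the two to obtain both theorems.

\section{Notation and Background}\label{se:notation}

The hypotheses of Theorem \ref{th:d} are in force from now on, and $d$ always lies in $1+p\Z$. Let $\Omega$ be the multiplicative group of a separable closure of $K$, \emph{written additively}. Since $\xi_p\in F$, the characteristic is not $p$, and so $\Omega=p\Omega$. Put $M_l=K_l^\times$ and $M=K^\times$, with $M_{-1}=M_{-\infty}=0$.

Fix an extension of $\sigma$ to the separable closure and call it $\sigma$ again. Then $\tau=\sigma^{p^n}$ fixes $M$, though it need not fix $\Omega$. Hilbert 90 for $K/K_t$ says that the kernel of $N_{K/K_t}$ on $M$ is $(\sigma^{p^t}-1)M$.

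\subsection{Norm operators}

For $0\le l\le t\le n$, define integer polynomials in $\sigma$ by
\[
Q_d(t,l)=\frac{\sigma^{p^t}-d^{p^t}}{\sigma^{p^l}-d^{p^l}},\qquad P(t,l)=Q_1(t,l).
\]
They satisfy $Q_d(t,l)=Q_d(t,h)Q_d(h,l)$ for $l\le h\le t$, and $Q_d(t,l)\equiv P(t,l)\pmod p$. On $M_t$ the operator $P(t,l)$ is the norm $N_{K_t/K_l}$.

\begin{lemma}\label{le:roots}
Let $k\ge1$, $0\le t\le n$ and $a_0,\dots,a_{k-1}\in\{-\infty,0,\dots,n\}$ satisfy
\begin{equation}\label{eq:small}
k\le\omega+t\qquad\text{and}\qquad a_j+k-j\le t\quad(0\le j<k).
\end{equation}
If $w\in\Omega$ and $p^kw\in\sum_{j<k}p^jM_{a_j}$, then $Q_d(t,0)w\in M$ and $\sigma^{p^t}w=w$. In particular $\tau w=w$.
\end{lemma}

\begin{proof}
We can write $w$ as the sum of some $\zeta\in\mu_{p^k}$ and elements $w_j$ with $p^{k-j}w_j\in M_{a_j}$, one for each $a_j\ne-\infty$. By \eqref{eq:small}, $p^t\zeta\in M_0$ and $p^{t-a_j}w_j\in M_{a_j}$. So it suffices to treat an element $w$ with $p^{t-l}w\in M_l$ for some $0\le l\le t$.

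We claim that $p^{t-h}Q_d(h,l)w\in M_l$ for $l\le h\le t$. This holds for $h=l$; suppose it holds for some $h<t$. The operator $Q_d(h+1,h)$ acts on $M_l$ as the integer $\sum_{j=0}^{p-1}d^{jp^h}$, which is a multiple of $p$. Hence $p^{t-h}Q_d(h+1,l)w\in pM_l$. As $\mu_p\subseteq M_l$, we may cancel one factor $p$, and the claim follows.

Taking $h=t$ gives $Q_d(t,l)w\in M_l$, so $Q_d(t,0)w\in M_l$. The case $d=1$ gives $(\sigma^{p^t}-1)w=(\sigma^{p^l}-1)P(t,l)w=0$.
\end{proof}

\subsection{The index}

\begin{definition*}
For $\alpha\in M$, choose $r\in\Omega$ with $pr=\alpha$. The \emph{index} of $\alpha$ is $\lambda(\alpha)=(\tau-1)r\in\mu_p$.
\end{definition*}

Since $\sigma$ fixes $\mu_p$ and commutes with $\tau$, the index is a well-defined homomorphism with $\lambda(\sigma\alpha)=\lambda(\alpha)$. Lemma \ref{le:roots} with $k=1$ and $t=n$ shows that $\lambda(M_{n-1})=0$. Note also that
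\begin{equation}\label{eq:primitive}
\text{if $\lambda(\alpha)\ne0$ and $p^kr=\alpha$, then $(\tau-1)r$ generates $\mu_{p^k}$,}
\end{equation}
because $p^{k-1}(\tau-1)r=\lambda(\alpha)$.

\begin{lemma}\label{le:index}\
\begin{enumerate}
\item Let $(\sigma-1)\alpha=\delta_0+p\gamma$ with $\alpha,\gamma\in M$ and $\delta_0\in M_{n-1}$, where $\delta_0=0$ if $p^n=2$. Then $\lambda(\alpha)=N_{K_{n-1}/F}\delta_0+N_{K/F}\gamma$.
\item Let $a_0<n$, with $a_0=-\infty$ if $p^n=2$. Then $(\mathbf{a},d)$ is a norm pair of length $m$ if and only if some $\alpha\in M$ satisfies
\[
\lambda(\alpha)\ne0\qquad\text{and}\qquad(\sigma-d)\alpha\in\sum_{j<m}p^jM_{a_j}+p^mM.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $pr=\alpha$ and $u=(\sigma-1)r-\gamma$. Then $pu=\delta_0$ and $\lambda(\alpha)=P(n,0)u+N_{K/F}\gamma$. The element $\zeta=(\sigma^{p^{n-1}}-1)u$ lies in $\mu_p$, so $P(n,n-1)u=\delta_0+\binom p2\zeta$. Therefore
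\[
P(n,0)u=N_{K_{n-1}/F}\delta_0+p^{n-1}\tbinom p2\zeta.
\]
The last term vanishes if $p^n>2$. If $p^n=2$, then $u\in\mu_p$ and $\zeta=0$.

For (2), the first equation of \eqref{eq:pair} reads $(\sigma-1)\alpha=\delta_0+p\gamma$ with $\gamma=\frac{d-1}p\alpha+\sum_{i=1}^mp^{i-1}\delta_i$. By (1), the second then reads $\lambda(\alpha)=\xi_p$. Any nonzero index can be made equal to $\xi_p$ by multiplying $\alpha$ and the $\delta_i$ by an integer.
\end{proof}

\subsection{Roots of unity as norms}

We use the familiar fact that if $e\equiv1\pmod p$, and $e\equiv1\pmod4$ when $p=2$, then
\begin{equation}\label{eq:val}
v_p(1+e+\dots+e^{p-1})=1.
\end{equation}
It implies $v_p(e^{p^t}-1)=v_p(e-1)+t$. If $\omega<k\le\nu$, then $\sigma$ acts on $\mu_{p^k}$ as an integer $e$ with $v_p(e-1)=\omega$, and our hypotheses give $\omega\ge2$ when $p=2$. Hence for all integers $1\le k\le\nu$ and $0\le t\le n$,
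\begin{equation}\label{eq:where}
\xi_{p^k}\in K_t\iff k\le\omega+t.
\end{equation}
In particular $\nu\le\omega+n$. For finite $\nu$, equality holds exactly when $K/F$ is cyclotomic.

\begin{definition*}
An integer $d$ is a \emph{cyclotomic twist} if either $\omega=\nu$ and $d=1$, or $\omega<\nu$ and $\sigma$ acts on $\mu_{p^\nu}$ as $d$.
\end{definition*}

Cyclotomic twists exist, and \eqref{eq:val} applies to their powers. When $\omega<\nu$ they satisfy $v_p(d-1)=\omega$.

The groups $N_{K/K_t}M$ increase with $t$, because $P(n,t+1)$ divides $P(n,t)$. So for each integer $0\le i\le\nu$ there is a unique $\ell_i\in\{-\infty,0,\dots,n\}$ such that, for $0\le t\le n$,
\begin{equation}\label{eq:ell}
\xi_{p^{i+1}}\in N_{K/K_t}M\iff t>\ell_i.
\end{equation}
We have $\ell_i<n$ for $i<\nu$, and $\ell_\nu=n$ if $\nu$ is finite. If $p^n=2$, then $\ell_0=-\infty$ by hypothesis.

\begin{lemma}\label{le:growth}
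For $1\le i\le\nu$ we have $\ell_i\ge\ell_{i-1}+1$.
\end{lemma}

\begin{proof}
If not, then $s=\ell_{i-1}$ satisfies $0\le s<n$, and $\xi_{p^{i+1}}\in N_{K/K_{s+1}}M$. Let $d$ be a cyclotomic twist and $e=d^{p^s}$. Then $N_{K/K_s}M$ contains
\[
N_{K_{s+1}/K_s}\xi_{p^{i+1}}=(1+e+\dots+e^{p-1})\xi_{p^{i+1}},
\]
which generates $\mu_{p^i}$ by \eqref{eq:val}. This contradicts $s=\ell_{i-1}$.
\end{proof}

Our candidate for the minimal vector is $\mathbf{c}=(c_0,\dots,c_{m-1})$, where we put $\ell_{-1}=-\infty$ and
\begin{equation}\label{eq:c}
c_i=\begin{cases}
\ell_i,&i\le\nu\text{ and }\ell_i>\max\{\ell_{i-1}+1,\ i-\omega\},\\
-\infty,&\text{otherwise.}
\end{cases}
\end{equation}
Since $c_0=\ell_0$, Lemma \ref{le:index}(2) applies to $\mathbf{c}$ and to every lexicographically smaller vector.

\section{Norm Pairs and the Cyclotomic Character}\label{se:necessary}

The next result will supply both the congruence for $d$ and the lower bound for $\mathbf{a}$.

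\begin{proposition}\label{pr:necessary}
Let $(\mathbf{a},d)$ be a norm pair of length $m$, with $a_0=-\infty$ if $p^n=2$. If $1\le k\le m$ and $0\le t\le n$ satisfy \eqref{eq:small}, then
\[
\sigma\xi_{p^k}=d\xi_{p^k}\qquad\text{and}\qquad\xi_{p^k}\in N_{K/K_t}M.
\]
\end{proposition}

Observe that we do not assume $k\le\nu$.

\begin{proof}
Take $\alpha$ as in Lemma \ref{le:index}(2), and choose $r\in\Omega$ with $p^kr=\alpha$. Then
\[
(\sigma-d)r=w+\gamma,\qquad\text{where }\gamma\in M\text{ and }p^kw\in\sum_{j<k}p^jM_{a_j}.
\]
By \eqref{eq:primitive}, $\xi=(\tau-1)r$ generates $\mu_{p^k}$. By Lemma \ref{le:roots}, $\tau$ fixes $w+\gamma$, and so $(\sigma-d)\xi=0$.

Lemma \ref{le:roots} also applies to $\xi$ and gives $\sigma^{p^t}\xi=\xi$. Thus $d^{p^t}\equiv1\pmod{p^k}$. Using the lemma for $w$ once more, we get
\[
(\sigma^{p^t}-1)r=Q_d(t,0)(w+\gamma)+(d^{p^t}-1)r\in M.
\]
The norm of this element to $K_t$ is $P(n,t)(\sigma^{p^t}-1)r=\xi$.
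\end{proof}

\section{Constructing Norm Pairs}\label{se:construct}

This section is devoted to the following result.

\begin{proposition}\label{pr:exist}
If $d$ is a cyclotomic twist, then $(\mathbf{c},d)$ is a norm pair of length $m$.
\end{proposition}

Fix a cyclotomic twist $d$. We first solve the norm pair equations with the entries $\ell_i$, and then remove the entries that are not needed.

\subsection{Lowering one entry at a time}

\begin{lemma}\label{le:descent}
Let $0\le t\le n$ and $g\in M_0\cap N_{K/K_t}M$, and suppose that $pg=N_{K/F}\delta$ with $\delta\in M$. Then there are $\epsilon\in M_{t-1}$ and $x,y\in M$ such that
\[
\delta+(\sigma-1)x=\epsilon+py\qquad\text{and}\qquad g=N_{K_{n-1}/F}\epsilon+N_{K/F}y.
\]
\end{lemma}

\begin{proof}
Write $g=N_{K/K_t}\beta$. If $t=0$, take $\epsilon=0$ and $y=\beta$, and obtain $x$ by applying Hilbert 90 to $py-\delta$.

Let $t\ge1$. Since $N_{K/K_t}(\sigma-1)\beta=0$, Hilbert 90 gives $y\in M$ with $(\sigma-1)\beta=(\sigma^{p^t}-1)y$. Then $f=\beta-P(t,0)y$ lies in $M_0$, and
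\[
g=p^{n-t}f+N_{K/F}y.
\]
Multiplying by $p$ shows that $N_{K/K_{t-1}}$ kills $f-P(t-1,0)(\delta-py)$. By Hilbert 90 this element equals $(\sigma^{p^{t-1}}-1)x$ for some $x\in M$. Thus
\[
f=P(t-1,0)\epsilon,\qquad\text{where }\epsilon=\delta-py+(\sigma-1)x.
\]
Applying $\sigma-1$ gives $\epsilon\in M_{t-1}$, and then $N_{K_{n-1}/F}\epsilon=p^{n-t}f$.
\end{proof}

\begin{lemma}\label{le:build}
For each $0\le i<\nu$ there is $\alpha\in M$ with
\[
\lambda(\alpha)\ne0\qquad\text{and}\qquad(\sigma-d)\alpha\in\sum_{j\le i}p^jM_{\ell_j}+p^{i+1}M.
\]
\end{lemma}

\begin{proof}
We use induction on $i$. Put $t=\max\{\ell_i+1,0\}$, so that $t\le n$, $M_{t-1}=M_{\ell_i}$ and $\mu_{p^{i+1}}\subseteq N_{K/K_t}M$.

For $i=0$, apply Lemma \ref{le:descent} with $g=\xi_p$ and $\delta=0$, and take $\alpha=x$. Lemma \ref{le:index}(1) gives $\lambda(\alpha)=\xi_p$; note that $t=0$ and $\epsilon=0$ if $p^n=2$.

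Now let $i\ge1$. By induction there are $\alpha,\delta\in M$ with $\lambda(\alpha)\ne0$ and $(\sigma-d)\alpha-p^i\delta\in\sum_{j<i}p^jM_{\ell_j}$. Choose $r,u\in\Omega$ with $p^{i+1}r=\alpha$ and $pu=\delta$. Then
\begin{equation}\label{eq:root}
(\sigma-d)r=w+u,\qquad\text{where }p^{i+1}w\in\sum_{j<i}p^jM_{\ell_j}.
\end{equation}
We have $i+1\le\omega+t$ by \eqref{eq:where}, and $\ell_j+i+1-j\le t$ for $j\le i$ by Lemma \ref{le:growth}. So Lemma \ref{le:roots} applies to $w$ with $k=i+1$.

The element $\xi=(\tau-1)r$ generates $\mu_{p^{i+1}}\subseteq M_t$. Because $d$ is a cyclotomic twist, it follows that $(\sigma-d)\xi=0$ and $d^{p^t}\equiv1\pmod{p^{i+1}}$. Put $g=P(n,0)u$, so that $pg=N_{K/F}\delta$. Applying $\tau-1$ to \eqref{eq:root} gives
\[
(\sigma-1)g=(\tau-1)u=0.
\]
Applying $Q_d(t,0)$ to \eqref{eq:root} instead gives
\[
(\sigma^{p^t}-1)r\equiv(\sigma^{p^t}-d^{p^t})r\equiv Q_d(t,0)u\equiv P(t,0)u\pmod M.
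\]
Multiplying by $P(n,t)$, we find $\xi-g\in N_{K/K_t}M$. Hence $g$ lies in $N_{K/K_t}M$. Being an element of $M$ fixed by $\sigma$, it also lies in $M_0$.

Lemma \ref{le:descent} now provides $x\in M$ with $\delta+(\sigma-d)x\in M_{\ell_i}+pM$. Since $i\ge1$, the element $\alpha+p^ix$ has the same index as $\alpha$, and so it has both required properties.
\end{proof}

\subsection{Removing redundant entries}

Let $\bar M_l$ denote the image of $M_l$ in the $\Z/p^m\Z$-module
\[
D=M\big/\big((\sigma-d)\ker\lambda+p^mM\big).
\]

\begin{lemma}\label{le:absorb}
Let $i\ge1$ and $0\le l\le n$.
\begin{enumerate}
\item If $l\ge1$, and either $i\ge2$ or $p^n>2$, then $p^i\bar M_l\subseteq p^{i-1}\bar M_{l-1}$.
\item If $\omega<\nu$ and $l\le i-\omega$, then $p^i\bar M_l=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), divide polynomials to write $P(l,l-1)=q+(\sigma-d)T(\sigma)$ with $q\in\Z$. Setting $\sigma=d$ gives $v_p(q)=1$, by \eqref{eq:val}. Differentiating and setting $\sigma=1$ gives $T(1)\equiv p^{l-1}\binom p2\pmod p$. So for $\epsilon\in M_l$ we have
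\[
\lambda\big(p^{i-1}T(\sigma)\epsilon\big)=p^{i+l-2}\tbinom p2\lambda(\epsilon).
\]
This is zero: if $l<n$ then $\lambda(\epsilon)=0$, and if $l=n$ then $p$ divides the coefficient. Therefore $p^{i-1}q\epsilon$ and $p^{i-1}N_{K_l/K_{l-1}}\epsilon$ have the same image in $D$. As $q/p$ is invertible modulo $p^m$, this proves (1).

For (2), we have $(d-1)M_0=(\sigma-d)M_0$ and $M_0\subseteq\ker\lambda$. Since $v_p(d-1)=\omega$, it follows that $p^\omega\bar M_0=0$. Because $i-l\ge\omega\ge1$, we may apply (1) $l$ times to get $p^i\bar M_l\subseteq p^{i-l}\bar M_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:exist}]
Apply Lemma \ref{le:build} with $i=\min\{m,\nu\}-1$, and recall that $M_{\ell_\nu}=M$ when $\nu$ is finite. We obtain $\alpha$ of nonzero index such that the image of $(\sigma-d)\alpha$ in $D$ lies in the sum of the groups $p^i\bar M_{\ell_i}$ for $0\le i\le\min\{m-1,\nu\}$.

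We show by induction on $i$ that each of these groups lies in $S=\sum_{j<m}p^j\bar M_{c_j}$. This is clear if $c_i=\ell_i$. Otherwise $i\ge1$ and $\ell_i\ge0$, and by \eqref{eq:c} and Lemma \ref{le:growth} there are two possibilities.

The first is $\ell_i=\ell_{i-1}+1$. Then $\ell_{i-1}\ge0$, so $i\ge2$ if $p^n=2$. Lemma \ref{le:absorb}(1) gives $p^i\bar M_{\ell_i}\subseteq p^{i-1}\bar M_{\ell_{i-1}}\subseteq S$.

The second is $\ell_i\le i-\omega$. Then $\omega<\nu$, since $\omega=\nu$ would force $i=\nu$ and $n=\ell_\nu=0$. Lemma \ref{le:absorb}(2) gives $p^i\bar M_{\ell_i}=0$.

Thus the image of $(\sigma-d)\alpha$ lies in $S$. After changing $\alpha$ by an element of $\ker\lambda$, we have $(\sigma-d)\alpha\in\sum_{j<m}p^jM_{c_j}+p^mM$. Now apply Lemma \ref{le:index}(2).
\end{proof}

\section{Proof of Theorems \ref{th:d} and \ref{th:a}}\label{se:proofs}

Let $(\mathbf{a},d)$ be a minimal norm pair of length $m$. We first show that $\mathbf{a}=\mathbf{c}$. Proposition \ref{pr:exist} gives $\mathbf{a}\le\mathbf{c}$; in particular $a_0=-\infty$ if $p^n=2$. Suppose that the two vectors first differ at position $i$, so that $a_i<c_i$. By \eqref{eq:c} we have $i\le\nu$, and the integer $t=c_i=\ell_i$ satisfies
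\[
i+1\le\omega+t,\qquad a_i+1\le t,\qquad\ell_{i-1}+2\le t.
\]
For $j<i$ we have $a_j=c_j\le\ell_j$, so Lemma \ref{le:growth} gives $a_j+i+1-j\le\ell_{i-1}+2\le t$. Thus \eqref{eq:small} holds with $k=i+1$, and Proposition \ref{pr:necessary} yields $\xi_{p^{i+1}}\in N_{K/K_t}M$. Since $t=\ell_i$, this contradicts \eqref{eq:ell}. Hence $\mathbf{a}=\mathbf{c}$.

\begin{proof}[Proof of Theorem \ref{th:d}]
Let $k=\min\{m,\nu\}$. Then $k\le\omega+n$, and Lemma \ref{le:growth} gives $a_j+k-j\le\ell_{k-1}+1\le n$ for $j<k$. So (3) follows from Proposition \ref{pr:necessary} with $t=n$.

If $\omega=\nu$, then $(\mathbf{a},1)$ is a norm pair by Proposition \ref{pr:exist}. Minimality forces $v_p(d-1)\ge m$, which is (2).

For (1), let $\omega<\nu$ and $\tilde d\equiv d\pmod{p^\nu}$. If $m\le\nu$, we are done, because the criterion of Lemma \ref{le:index}(2) and the number $\min\{v_p(d-1),m\}$ depend only on $d$ modulo $p^m$. If $m>\nu$, then $d$ and $\tilde d$ are cyclotomic twists by (3). So $(\mathbf{a},\tilde d)$ is a norm pair by Proposition \ref{pr:exist}, and it is minimal because $v_p(\tilde d-1)=\omega=v_p(d-1)$.
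\end{proof}

\begin{proof}[Proof of Theorem \ref{th:a}]
It remains to rewrite \eqref{eq:c} in terms of the $b_i$. For $i<\nu$, \eqref{eq:where} gives $F(\xi_{p^{i+1}})=K_{\max\{0,i+1-\omega\}}$. By \eqref{eq:ell}, therefore,
\[
b_i=\begin{cases}\ell_i,&\ell_i>i-\omega,\\-\infty,&\text{otherwise.}\end{cases}
\]
This also holds for $i=\nu<\infty$, since $n>\nu-\omega$ exactly when $K/F$ is not cyclotomic. In particular $b_0=\ell_0=c_0$.

Let $1\le i\le\nu$. If $b_{i-1}\ne-\infty$, then $\ell_i\ge\ell_{i-1}+1>i-\omega$, so $b_{i-1}=\ell_{i-1}$ and $b_i=\ell_i$. If $b_{i-1}=-\infty$, then $\ell_{i-1}+1\le i-\omega$. In both cases $b_i\ge b_{i-1}+1$, with strict inequality exactly when $\ell_i>\max\{\ell_{i-1}+1,i-\omega\}$, and then $b_i=\ell_i$. Thus \eqref{eq:c} is the asserted formula for $a_i$.

Finally, if $K/F$ is cyclotomic, then $b_\nu=-\infty$, and the inequalities $b_i\ge b_{i-1}+1$ force every $b_i$ to be $-\infty$. If $\nu=\infty$, then $\omega=\infty$, so each $\xi_{p^{i+1}}$ is a $p^n$th power in $F$ and hence a norm from $K$; again every $b_i$ is $-\infty$. In either case $\mathbf{a}=(-\infty,\dots,-\infty)$.
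\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} {\sc A.~Albert}. On cyclic fields. \emph{Trans.~Amer.~Math.~Soc.} {\bf 37} (1935), 454--462.

\bibitem{AFSS} {\sc J.Kr.~Arason}, {\sc B.~Fein}, {\sc M.~Schacher}, {\sc J.~Sonn}. Cyclic extensions of $K(\sqrt{-1})/K$. \emph{Trans.~Amer.~Math.~Soc.} {\bf 313} (1989), 843--851.

\bibitem{Bo} {\sc Z.I.~Borevi\v{c}}. The multiplicative group of cyclic $p$-extensions of a local field. \emph{Trudy Mat.~Inst.~Steklov} {\bf 80} (1965), 16--29.

\bibitem{Fa} {\sc D.K.~Faddeev}. On the structure of the reduced multiplicative group of a cyclic extension of a local field. \emph{Izv.~Akad.~Nauk SSSR Ser.~Mat.} {\bf 24} (1960), 145--152.

\bibitem{MSS} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. Galois module structure of $p$th-power classes of cyclic extensions of degree $p^n$. \emph{Proc.~London Math.~Soc.} {\bf 92} (2006), 307--341.

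\bibitem{MSS2a} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. On the indecomposability of a remarkable new family of modules appearing in Galois theory. \emph{J.~Algebra} {\bf 598} (2022), 194--235.

\bibitem{MSS2b} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. Galois module structure of the units modulo $p^m$ of cyclic extensions of degree $p^n$. \emph{Manuscripta Math.}, \url{https://doi.org/10.1007/s00229-022-01385-z}; arXiv:2105.13216.

\bibitem{MSS2c} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. Arithmetic properties encoded in the Galois module structure of $K^\times/K^{\times p^m}$. arXiv:2105.13221.

\bibitem{MS} {\sc J.~Min\'a\v{c}}, {\sc J.~Swallow}. Galois module structure of $p$th-power classes of extensions of degree $p$. \emph{Israel J.~Math.} {\bf 138} (2003), 29--42.

\bibitem{MS2} {\sc J.~Min\'a\v{c}}, {\sc J.~Swallow}. Galois embedding problems with cyclic quotient of order $p$. \emph{Israel J.~Math.} {\bf 145} (2005), 93--112.

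\bibitem{Pi} {\sc R.~Pierce}. \emph{Associative algebras}. Graduate Texts in Mathematics 88. New York: Springer-Verlag, 1982.

\bibitem{W} {\sc W.~Waterhouse}. The normal closures of certain Kummer extensions. \emph{Canad.~Math.~Bull.} {\bf 37} (1994), 133--139.

\end{thebibliography}

\end{document}
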